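\documentclass[12pt]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\df}[1]{{\bf #1}}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\bS}{\mathbb S}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\ran}{\operatorname{ran}}

\title[BMIs and free semialgebraic sets]{Bilinear matrix inequalities and partially convex free semialgebraic sets}
\author{Claude}
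\date{Autonomous unpublished manuscript}
\subjclass[2020]{47A63, 46L07 (Primary); 14P10, 52A41, 90C25 (Secondary)}
\keywords{bilinear matrix inequality (BMI), $\Gamma$-convexity, free semialgebraic set, butterfly realization}

\begin{document}

\begin{abstract}
An $xy$-convex free semialgebraic set containing the origin is shown to be a union of connected components of the strict feasible set of a single Bilinear Matrix Inequality. An example shows that the passage to components cannot be avoided. Algebraic certificates are also given for globally $xy$-convex free functions, with no regularity assumed, and for locally $xy$-convex rational functions. The positive results hold for a large class of $\Gamma$-convexities.
\end{abstract}

\maketitle

\section{Introduction}

This article strengthens the theorem of Balasubramanian, Hotwani and McCullough \cite[Theorem~1.1]{BHM} that a globally $xy$-convex matrix polynomial has the form $\lambda+\Lambda^*\Lambda$ for $xy$-pencils $\lambda$ and $\Lambda$, so that its sublevel set is described by a bilinear matrix inequality. Here a bilinear matrix inequality is produced from the $xy$-convexity of the set alone, and the certificate is extended to non-polynomial functions, to local convexity and to other types of partial convexity.

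An \df{$xy$-pencil} in freely noncommuting variables $x_1,\dots,x_\mu$ and $y_1,\dots,y_{\mu'}$ is an expression
\[
 L(x,y)=A_0+\sum_i A_ix_i+\sum_j B_jy_j+\sum_{i,j}\big(C_{ij}x_iy_j+D_{ij}y_jx_i\big)
\]
with matrix coefficients. For hermitian $L$, the condition $L(X,Y)\succ0$ on tuples of hermitian matrices is a (strict) \df{bilinear matrix inequality (BMI)}. Without the $y$ variables it is a \df{linear matrix inequality (LMI)}. Helton and McCullough \cite{HM12} proved that a bounded convex free semialgebraic set is the feasible set of an LMI; see also \cite{Kr}. Finding an analog for partial convexity, and for BMIs in particular, is a goal set out in \cite[Section~2]{JKMMP21}. That paper obtains, under additional hypotheses, pencils with operator coefficients, and \cite{KMS} gives approximations by projections of feasible sets. The issue is whether one pencil of finite size suffices.

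\subsection{Free polynomials and free sets}
Let $x=(x_1,\dots,x_g)$ list all the variables. Let $\bS_n^g$ be the set of $g$-tuples of hermitian $n\times n$ matrices and put $\bS^g=(\bS_n^g)_n$. A \df{polynomial} is a finite sum $p=\sum p_ww$ over words $w$ in $x$, with complex matrix coefficients. Its value at $X\in\bS_n^g$ is $p(X)=\sum p_w\otimes w(X)$. Its adjoint $p^*$ is obtained by reversing the words and taking adjoints of the coefficients. It is \df{hermitian} if $p^*=p$ and \df{monic} if $p(0)=I$. For a matrix $V$ acting on the second tensor factor, we write $V$ in place of $I\otimes V$.

A \df{free set} is a sequence $\cK=(\cK[n])_n$, with $\cK[n]\subseteq\bS_n^g$, that is closed under direct sums and unitary conjugation. Topological terms apply to each $\cK[n]$, and $0\in\cK$ means $0\in\cK[1]$. For hermitian $p$, put
\[
 \cP_p[n]=\{X\in\bS_n^g:p(X)\succ0\}.
\]
When $p(0)\succ0$, let $\cP^0_p[n]$ be the connected component of $0$ in $\cP_p[n]$. Both $\cP_p$ and $\cP_p^0$ are called \df{free semialgebraic sets}. The first is used in \cite{JKMMP21} and the second in \cite{HM12}.

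A $d\times d$ \df{free function} on $\cK$ assigns to each $X\in\cK[n]$ a matrix $f(X)\in M_d(\C)\otimes M_n(\C)$ in such a way that $f(X\oplus Y)=f(X)\oplus f(Y)$. No continuity is required. It is \df{rational on $\cK$} if $f=CM^{-1}D$, where $C,D$ are constant matrices and $M=I-\sum A_jx_j$ is a monic linear pencil, not necessarily hermitian, that is invertible on $\cK$. This class contains all polynomials. When $0\in\cK$, it contains all noncommutative rational functions defined on $\cK$, because the domain of such a function is the invertibility set of the pencil in its minimal realization \cite{KVV,Vol}.

\subsection{Partial convexity}
We use the framework of \cite{JKMMP21}. Fix a tuple $\Gamma=(\gamma_1,\dots,\gamma_r)$ of hermitian scalar polynomials with $\gamma_j=x_j$ for $j\le g$, and put $\gamma_0=1$. Without loss of generality $\gamma_0,\dots,\gamma_r$ are linearly independent. A \df{$\Gamma$-pencil} is a sum $\sum_{j=0}^rA_j\gamma_j$ with (possibly rectangular) matrix coefficients. A \df{$\Gamma$-pair} $(X,V)$ consists of $X\in\bS_n^g$ and an isometry $V:\C^k\to\C^n$ such that $V^*\Gamma(X)V=\Gamma(V^*XV)$.

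A free set $\cK$ is \df{$\Gamma$-convex} if $V^*XV\in\cK$ whenever $(X,V)$ is a $\Gamma$-pair and $X\in\cK$. Such a set is closed under passing to direct summands. If $L$ is a hermitian $\Gamma$-pencil, then $\cP_L$ is $\Gamma$-convex. A hermitian-valued free function $f$ is \df{$\Gamma$-convex on $\cK$} if
\[
 f(V^*XV)\preceq V^*f(X)V
\]
for all $\Gamma$-pairs with $X$ and $V^*XV$ in $\cK$. When $\Gamma$ consists of the $x_i$, the $y_j$ and the real and imaginary parts of the $x_iy_j$, these notions are \df{$xy$-convexity}, and $\Gamma$-pencils are $xy$-pencils.

Call a word \df{reduced} if no two adjacent letters in it are equal. A polynomial, or the tuple $\Gamma$, is reduced if only reduced words occur in it. Call $\Gamma$ \df{indefinite} if every real linear combination of $\gamma_0,\dots,\gamma_r$ that is positive semidefinite on all of $\bS^g$ is constant. The tuple for $xy$-convexity is reduced, as is any tuple built from words such as $xyz$ or $xyx$. Reduced tuples are indefinite by Lemma~\ref{l:fock}. The tuple $(x,x^3)$ is indefinite but not reduced.

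\subsubsection{$\Gamma$-convex sets}
The following theorem is the main result. It requires neither boundedness of the set nor any convexity of the defining polynomial.

\begin{theorem}\label{t:sets}
Suppose $\Gamma$ is reduced, $p$ is a hermitian matrix polynomial with $p(0)\succ0$, and $\cK$ is either $\cP_p$ or $\cP_p^0$. If $\cK$ is $\Gamma$-convex, then there is a monic hermitian $\Gamma$-pencil $L$ such that, for every $n$, the set $\cK[n]$ is a union of connected components of $\cP_L[n]$. In particular,
\[
 \cP_p^0=\cP_L^0.
\]
\end{theorem}

For $\Gamma=(x_1,\dots,x_g)$ the set $\cP_L$ is connected, and Theorem~\ref{t:sets} reduces to the matrix convex form of the Helton--McCullough theorem. For BMIs, a mild extra hypothesis removes the reference to components.

\begin{corollary}\label{c:exact}
Let $\cK$ be $\cP_p$ or $\cP_p^0$, where $p(x,y)$ is hermitian and $p(0)\succ0$. Suppose $(X,0)\in\cK$ whenever $(X,Y)\in\cK$. Then $\cK$ is $xy$-convex if and only if $\cK=\cP_L$ for a monic hermitian $xy$-pencil $L$.
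\end{corollary}

It is natural to expect Corollary~\ref{c:exact} to hold without the extra hypothesis. It does not.

\begin{theorem}\label{t:example}
There is a hermitian matrix polynomial $p$ in three $x$ variables and two $y$ variables, with $p(0)\succ0$, such that $\cP_p$ is bounded and $xy$-convex, but no hermitian $xy$-pencil $L$ satisfies $\cP_L[1]=\cP_p[1]$.
\end{theorem}

Thus the BMI representation problem has a positive answer when feasible sets are understood as components, as in \cite{HM12}, and a negative answer otherwise. The set in Theorem~\ref{t:example} is disconnected. We do not know if a connected example exists.

Theorem~\ref{t:sets} and Corollary~\ref{c:exact} are proved in Section~\ref{s:sets}, and Theorem~\ref{t:example} in Section~\ref{s:example}.

\subsubsection{$\Gamma$-convex functions}
For $xy$-convexity and polynomial $f$, the next theorem is \cite[Theorem~1.1]{BHM}, which in turn extends \cite[Theorem~1.4]{JKMMP22}. For ordinary matrix convexity of entire functions, see \cite{HPTV}.

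\begin{theorem}\label{t:global}
Suppose $\Gamma$ is indefinite. A hermitian-valued free function $f$ on $\bS^g$ is $\Gamma$-convex if and only if
\[
 f=\lambda+\Lambda^*\Lambda
\]
for a hermitian $\Gamma$-pencil $\lambda$ and a $\Gamma$-pencil $\Lambda$.
\end{theorem}

\begin{theorem}\label{t:local}
Suppose $\Gamma$ is reduced, $\cK$ is an open free set containing $0$, and $f$ is hermitian-valued and rational on $\cK$. Then $f$ is $\Gamma$-convex on $\cK$ if and only if
\begin{equation}\label{e:butterfly}
 f=\lambda+\Lambda^*L^{-1}\Lambda\quad\text{on }\cK
\end{equation}
for $\Gamma$-pencils $\lambda,\Lambda,L$, where $\lambda$ is hermitian and $L$ is monic, hermitian and positive definite on all of $\cK$.
\end{theorem}

The factor $L^{-1}$ is needed even for polynomials. For instance, $x(1+y)x=(x+yx)^*(1+y)^{-1}(x+yx)$ is $xy$-convex on $\cP_{1+y}$, but not globally.

For ordinary matrix convexity, \eqref{e:butterfly} is the butterfly realization of \cite{HMV}, extended to non-rational functions in \cite{PTD}. A variant for convexity in one class of variables appears in \cite{JKMMP22}. The closest result for general $\Gamma$ is due to Pascoe \cite{Pas}. He obtains \eqref{e:butterfly} with operator coefficients, assuming that $f$ is locally the composition of a matrix convex function with $\Gamma$. Theorem~\ref{t:local} assumes only $\Gamma$-convexity and gives matrix coefficients.

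Theorems~\ref{t:global} and \ref{t:local} are proved in Section~\ref{s:functions}.

\begin{remark}\rm
The hypotheses on $\Gamma$ cannot be dropped. Let $\Gamma=(x,y,x^2)$. For a $\Gamma$-pair $((X,Y),V)$, the range of $V$ reduces $X$. Hence $x^3$ is $\Gamma$-convex. It dominates no $\Gamma$-pencil, so the conclusions of Theorems~\ref{t:global} and \ref{t:local} fail. Likewise $\cP_p$ is $\Gamma$-convex for $p=1+y-x^3$. A pencil $L$ as in Theorem~\ref{t:sets} would have a kernel vector $\xi\neq0$ at the boundary point $(0,-1)$. Then $\xi^*L\xi=\alpha(x)+\beta y$, with $\deg\alpha\le2$, is positive on $\cP_p[1]$ and zero at $(0,-1)$. Thus $\beta>0$ and $\alpha(x)+\beta(x^3-1)\ge0$ on $\R$, which is absurd.
\end{remark}

\section{$\Gamma$-convex free functions}\label{s:functions}

This section develops the tools used in the article and proves Theorems~\ref{t:global} and \ref{t:local}. Subsection~\ref{s:border} studies one-dimensional dilations. Subsection~\ref{s:separating} provides faithful evaluations, and Subsection~\ref{s:support} constructs supporting pencils. The proofs are completed in Subsection~\ref{s:endproof}.

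Throughout, $\cK$ is an open free set containing $0$, and $m$ is the largest degree of a $\gamma_j$. A $\Gamma$-pencil is \df{admissible} if it is monic, hermitian and positive definite on $\cK$.

\subsection{Bordering}\label{s:border}
Every polynomial $F$ can be written uniquely as
\[
 F=F(0)+\sum_{j=1}^gx_j\,\partial_jF,\qquad \partial_jF=\sum_uF_{x_ju}\,u.
\]
For $X\in\bS_n^g$, $1\le j\le g$ and $b\in\C^n$, let $X^{j,b}\in\bS^g_{n+1}$ be the tuple with entries
\[
 X^{j,b}_j=\begin{pmatrix}X_j&b\\b^*&0\end{pmatrix},\qquad
 X^{j,b}_k=\begin{pmatrix}X_k&0\\0&0\end{pmatrix}\quad(k\ne j).
\]
If $X\in\cK$, then $X^{j,b}\in\cK$ for all small $b$.

\begin{lemma}\label{l:border}
If $F$ is a reduced polynomial with $\nu$ columns and $\xi\in\C^\nu\otimes\C^n$, then
\begin{equation}\label{e:border}
 F(X^{j,b})(\xi\oplus0)=F(X)\xi\ \oplus\ b^*\,\partial_jF(X)\xi.
\end{equation}
In particular, if $F$ is hermitian, $F(X)\xi=0$ and $F(X^{j,b})\succeq0$, then $b^*\partial_jF(X)\xi=0$.
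\end{lemma}

\begin{proof}
It suffices to prove \eqref{e:border} for a reduced word. We induct on its length, the empty word being trivial. For the word $x_ku$, the induction hypothesis gives $u(X^{j,b})(\xi\oplus0)=u(X)\xi\oplus c$, where $c=0$ unless $u$ begins with $x_j$. In the latter case $k\ne j$, and $X_k^{j,b}$ annihilates $0\oplus c$. So in either case $c$ can be ignored, and \eqref{e:border} follows.

Under the additional hypotheses, \eqref{e:border} shows that the quadratic form of $F(X^{j,b})\succeq 0$ vanishes at $\xi\oplus0$. Hence $F(X^{j,b})(\xi\oplus0)=0$.
\end{proof}

Given a monic linear pencil $M=I-\sum A_jx_j$ of size $\delta$ that is invertible on $\cK$, define spaces of scalar free functions on $\cK$ by
\begin{equation}\label{e:spaces}
\begin{gathered}
 \cR=\operatorname{span}\{\text{entries of }M^{-1}\},\qquad
 \cR^+=\C+\sum_jx_j\cR,\\
 \cS=\operatorname{span}\{u\rho: u\text{ a word of length at most }m,\ \rho\in\cR^+\}.
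\end{gathered}
\end{equation}
These spaces are finite dimensional, and $\dim\cR^+\le1+g\delta^2$. Since $M^{-1}=I+\sum x_jA_jM^{-1}$, we have $\cR\subseteq\cR^+\subseteq\cS$.

\begin{lemma}\label{l:resolvent}
Suppose $X\in\cK[n]$, $X^{j,b}\in\cK$ and $h\in\C^n$. If $b$ is orthogonal to $\cR(X)h=\{\rho(X)h:\rho\in\cR\}$, then $\rho(X^{j,b})(h\oplus0)=\rho(X)h\oplus0$ for all $\rho\in\cR$.
\end{lemma}

\begin{proof}
For $c\in\C^\delta$, the vector $\zeta=M(X)^{-1}(c\otimes h)$ lies in $\C^\delta\otimes\cR(X)h$. Thus $b^*\zeta=0$, and so $M(X^{j,b})(\zeta\oplus0)=(c\otimes h)\oplus0$.
\end{proof}

\begin{lemma}\label{l:fock}
Suppose $F$ is a reduced hermitian polynomial that is positive semidefinite on $\cK$. If $F(0)\zeta=0$, then $F_w\zeta=0$ for every word $w$. Consequently, a reduced $\Gamma$ is indefinite.
\end{lemma}

\begin{proof}
We use the truncated Fock space, as in \cite[Section~2.2]{BHM}. Take the words of length at most $\deg F$ as an orthonormal basis. Let $S_j$ be left multiplication by $x_j$, set to zero on words of maximal length, and put $T_j=S_j+S_j^*$. Since $S_j^*u=0$ unless $u$ begins with $x_j$, we have $w(T)\varnothing=w$ for each reduced basis word $w$. For small $t>0$ we have $tT\in\cK$, and
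\[
 F(tT)(\zeta\otimes\varnothing)=\sum_{w\ne\varnothing}t^{|w|}F_w\zeta\otimes w.
\]
This vector is orthogonal to $\zeta\otimes\varnothing$. As $F(tT)\succeq0$, it is zero.

If a nonconstant reduced scalar polynomial were positive semidefinite on $\bS^g$, then by scaling so would be its homogeneous part of top degree. That part vanishes at $0$, so it is zero by the first assertion, a contradiction.
\end{proof}

\begin{lemma}\label{l:normal}
Assume that
\begin{equation}\label{e:H}
 \text{$\Gamma$ is reduced,\quad or\quad $\Gamma$ is indefinite and $\cK=\bS^g$.}
\end{equation}
If a hermitian $\Gamma$-pencil $P$ is positive semidefinite on $\cK$, then there is an invertible matrix $S$ such that $S^*PS=L\oplus0$ with $L$ admissible. (Either summand may be absent.) In the second case of \eqref{e:H}, $L=I$.
\end{lemma}

\begin{proof}
In the second case $\zeta^*P\zeta$ is constant for each vector $\zeta$, so $P$ is constant. In the first case, Lemma~\ref{l:fock} gives $S^*PS=L\oplus0$ with $L$ monic and positive semidefinite on $\cK$. Suppose $X\in\cK$ and $L(X)\xi=0$. Lemma~\ref{l:border}, applied with all small $b$, gives $\partial_jL(X)\xi=0$ for each $j$. Hence $\xi=-\sum X_j\partial_jL(X)\xi=0$.
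\end{proof}

\subsection{Separating pairs}\label{s:separating}
Let $\mathcal F$ be a space of scalar free functions on $\cK$. A pair consisting of $X\in\cK[n]$ and $v=(v_1,\dots,v_d)\in\C^d\otimes\C^n$ \df{separates} $\mathcal F$ if $\sum\rho_k(X)v_k=0$, with $\rho_k\in\mathcal F$, implies that every $\rho_k$ is zero. The next lemma is the standard domination argument; compare \cite{HM12,JKMMP22}.

\begin{lemma}\label{l:separating}
If $\mathcal F$ is finite dimensional, then for each $d$ some pair $(X,v)$ separates $\mathcal F$. So does $(X'\oplus X,v'\oplus tv)$, for every pair $(X',v')$ with $X'\in\cK$ and every $t\ne0$.
\end{lemma}

\begin{proof}
The rows in $\mathcal F^d$ that annihilate a pair form a subspace, and a direct sum of pairs corresponds to the intersection of the subspaces. Each nonzero row fails to annihilate some pair. So a subspace of least dimension is zero.
\end{proof}

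\subsection{Supporting pencils}\label{s:support}
Assume \eqref{e:H} and fix $n$. The following is a form of the Effros--Winkler separation argument \cite{EW}, which was adapted to $\Gamma$-convexity in \cite{JKMMP21}. For $Y\in\cK[k]$ and an arbitrary $k\times n$ matrix $V$, put
\[
 Z(Y,V)=\big(V^*\gamma_j(Y)V\big)_{j=0}^r\in\bS_n^{r+1}.
\]
Because $\cK$ is closed under direct sums, the set $\cC$ of all such tuples is a convex cone. Let $Z_X=(I,\Gamma(X))$ for $X\in\bS_n^g$. Observe that $Z(Y,V)=Z_X$ exactly when $(Y,V)$ is a $\Gamma$-pair and $V^*YV=X$.

A real linear functional on $\bS_n^{r+1}$ has the form $\ell(Z)=\sum\operatorname{tr}(A_j^{T}Z_j)$ with hermitian $A_j$. With $P_\ell=\sum A_j\gamma_j$ and $e=\sum_i e_i\otimes e_i\in\C^n\otimes\C^n$,
\begin{equation}\label{e:dual}
 \ell(Z(Y,V))=\langle P_\ell(Y)Ve,Ve\rangle,\qquad \ell(Z_X)=\langle P_\ell(X)e,e\rangle.
\end{equation}
As $V$ varies, $Ve$ runs through all of $\C^n\otimes\C^k$.

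\begin{proposition}\label{p:separate}
Let $X\in\bS_n^g$.
\begin{enumerate}[(i)]
\item\label{i:interior} If $X\in\cK$, then $Z_X$ is an interior point of $\cC$.
\item\label{i:exterior} If $\cK$ is $\Gamma$-convex and $X\notin\cK$, then there is an admissible $L$ with $L(X)\not\succ0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Suppose $Z_X$ is not an interior point of $\cC$. Choose $\ell\ne0$ with $\ell\ge0$ on $\cC$ and $\ell(Z_X)\le0$. By \eqref{e:dual}, the nonzero pencil $P_\ell$ is positive semidefinite on $\cK$ and $\langle P_\ell(X)e,e\rangle\le0$. Write $S^*P_\ell S=L\oplus0$ as in Lemma~\ref{l:normal}, and accordingly $(S^{-1}\otimes I)e=\xi\oplus\xi'$. The summand $L$ is present, and $\xi\ne0$ because no row of $S^{-1}$ is zero. Thus $L(X)\not\succ0$.

This cannot happen for $X\in\cK$, which proves \ref{i:interior}. Under the hypotheses of \ref{i:exterior}, $Z_X\notin\cC$, so it does happen.
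\end{proof}

The idea of recovering $f(X)v$ from a pencil that supports the epigraph of $f$ appears, for ordinary convexity, in the work of P\'alfia \cite{Pal}.

\begin{proposition}\label{p:support}
Let $f$ be a $d\times d$ free function that is $\Gamma$-convex on $\cK$. Let $X\in\cK[n]$ and let $v=(v_1,\dots,v_d)$ have linearly independent entries. Then there are $\Gamma$-pencils $\lambda,\Lambda,L$, with $\lambda$ hermitian and $L$ admissible, and a vector $\xi$ such that
\begin{equation}\label{e:G}
 G=\begin{pmatrix}f-\lambda&\Lambda^*\\ \Lambda&L\end{pmatrix}\succeq0\ \text{ on }\cK,
 \qquad G(X)\begin{pmatrix}v\\ \xi\end{pmatrix}=0.
\end{equation}
In the second case of \eqref{e:H}, $L=I$.
\end{proposition}

\begin{proof}
Define $\omega:\cC\to[-\infty,\infty)$ by
\[
 \omega(Z)=\inf\{\langle f(Y)Vv,Vv\rangle: Z(Y,V)=Z\}.
\]
This function is positively homogeneous and, by taking direct sums, subadditive. Since $f$ is $\Gamma$-convex, $\omega(Z_X)=\langle f(X)v,v\rangle$. A convex function that is finite at an interior point of its domain has a subgradient there. So Proposition~\ref{p:separate}\ref{i:interior} and homogeneity give a linear functional $\ell$ with $\ell\le\omega$ on $\cC$ and $\ell(Z_X)=\omega(Z_X)$.

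Write $v=(E\otimes I)e$, where $E$ is a $d\times n$ matrix of rank $d$. Then $Vv=(E\otimes I)Ve$. By \eqref{e:dual}, the function $G_0=E^*fE-P_\ell$ is positive semidefinite on $\cK$ and $\langle G_0(X)e,e\rangle=0$. Hence $G_0(X)e=0$. Choose an invertible $S$ with $ES=\begin{pmatrix}I_d&0\end{pmatrix}$. Then $S^*G_0S$ has the block form in \eqref{e:G}, and $(S^{-1}\otimes I)e$ has first block $v$.

The lower right block is a $\Gamma$-pencil that is positive semidefinite on $\cK$. By Lemma~\ref{l:normal}, after a further congruence it is $L\oplus0$ with $L$ admissible. By positivity, the rows and columns through the zero block vanish on $\cK$, and we delete them. If no lower right block remains, take $L=1$, $\Lambda=0$ and $\xi=0$.
\end{proof}

\subsection{Proofs of Theorems~\ref{t:global} and \ref{t:local}}\label{s:endproof}
In both theorems the certificate is sufficient. Indeed, if \eqref{e:butterfly} holds, then the function $G$ in \eqref{e:G} is positive semidefinite on $\cK$. For a $\Gamma$-pair $(X,V)$, compressing $G(X)$ by $V$ and taking a Schur complement gives $V^*f(X)V\succeq f(V^*XV)$. It remains to prove necessity.

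\begin{proof}[Proof of Theorem~\ref{t:global}]
Choose $(X,v)$ separating the span of the entries of $f$ and the words of length at most $2m$. This span contains $1$, so the entries of $v$ are independent. Proposition~\ref{p:support} applies with $L=I$, and eliminating $\xi$ gives $(f-\lambda-\Lambda^*\Lambda)(X)v=0$. By separation, each row of $f-\lambda-\Lambda^*\Lambda$ is zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:local}]
Write $f=CM^{-1}D$ and define $\cR,\cR^+,\cS$ by \eqref{e:spaces}. Choose $(X,v)$ separating $\cS$, and let $G$ and $\xi$ be as in Proposition~\ref{p:support}. Put $W=\sum_k\cR(X)v_k$ and let $\nu$ be the size of $L$.

Fix $j$ and a small $b\perp W$. By Lemma~\ref{l:resolvent}, $f(X^{j,b})(v\oplus0)=f(X)v\oplus0$. Apply \eqref{e:border} to the pencils in $G$. We find that $G(X^{j,b})$ maps $\binom v\xi\oplus0$ to a vector of the form $0\oplus c$, where the second block of $c$ is $b^*\eta_j$ and
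\[
 \eta_j=\partial_j\Lambda(X)v+\partial_jL(X)\xi.
\]
Since $G(X^{j,b})\succeq0$, we get $c=0$. Thus $\eta_j\in\C^\nu\otimes W$. Now
\[
 0=\Lambda(X)v+L(X)\xi=(\Lambda(0)\otimes I)v+\xi+\sum_jX_j\eta_j,
\]
so $\xi=q(X)v$ for a $\nu\times d$ matrix $q$ with entries in $\cR^+$. The entries of $G\binom{I}{q}$ lie in $\cS$, and its rows annihilate $(X,v)$. By separation, $\Lambda+Lq=0$ and $f-\lambda+\Lambda^*q=0$ on $\cK$. Eliminating $q$ gives \eqref{e:butterfly}.
\end{proof}

\section{$\Gamma$-convex free semialgebraic sets}\label{s:sets}

Theorem~\ref{t:sets} is deduced in this section from the following proposition. Proposition~\ref{p:separate} gives a pencil for each boundary point, and the task is to show that finitely many suffice. The strategy is to associate to such pencils functions in the finite dimensional space $\cR^+$ that have poles on the boundary.

\begin{proposition}\label{p:sets}
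Suppose $\Gamma$ is reduced, $M$ is a monic linear pencil of size $\delta$, and $\cK$ is a $\Gamma$-convex set containing $0$. Suppose each $\cK[n]$ is a union of components of $\{X\in\bS_n^g:\det M(X)\ne0\}$. Then there is an admissible $L$ of size at most $(1+g\delta^2)^2$ such that each $\cK[n]$ is a union of components of $\cP_L[n]$.
\end{proposition}

We keep these hypotheses and the notation \eqref{e:spaces} until the proposition is proved.

\subsection{Exit segments}
A tuple $H\in\bS_n^g$ is \df{elementary}, with vector $h\in\C^n$, if one entry $H_i$ equals $\sigma hh^*$, where $\sigma=\pm1$, and the other entries are zero. An \df{exit segment} is a path $X_s=Y+sH$, $0\le s\le1$, with $H$ elementary, such that
\begin{enumerate}[(a)]
\item $X_s\in\cK$ for $0\le s<1$, and $X_1\notin\cK$;
\item the pair $(Y,h)$ separates $\cS$.
\end{enumerate}
Here the subscript $s$ is a real parameter. The $j$th entry of a tuple will be written $(X_s)_j$ when needed.

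\begin{lemma}\label{l:exit}
If $L$ is admissible and some $\cK[n]$ is not a union of components of $\cP_L[n]$, then $\cP_L$ contains an exit segment.
\end{lemma}

\begin{proof}
Some component $\cU$ of $\cP_L[n]$ meets $\cK$ and contains a point $Z\notin\cK$. Proposition~\ref{p:separate}\ref{i:exterior} gives an admissible $L'$ with $L'(Z)\not\succ0$. We claim that $L'(Z^{j,b})\not\succeq0$ for some $j$ and some arbitrarily small $b$. If $L'(Z)\not\succeq0$, take $b=0$. Otherwise $L'(Z)\xi=0$ for some $\xi\ne0$. As $L'$ is monic, some $\partial_jL'(Z)\xi$ is nonzero, and the claim follows from Lemma~\ref{l:border}. Therefore the component $\cU'$ of $\cP_L[n+1]$ containing $\cU\oplus0$ meets $\cK$ and also contains a nonempty open set disjoint from $\cK$.

The elementary tuples span $\bS^g_{n+1}$. So a point of $\cK\cap\cU'$ can be joined to that open set by a polygonal path in $\cU'$ whose increments are elementary. Since $\det M$ is a nonzero polynomial on $\bS_{n+1}^g$, after a small translation of the path $M$ is invertible at every vertex. Some edge then runs from $Y'\in\cK$ to $Y'+H'\notin\cK$, with $H'$ elementary and $M(Y'+H')$ invertible. Let $h'$ be the vector of $H'$.

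Choose $(Y'',h'')$ separating $\cS$. Put $Y=Y'\oplus Y''$, and let $H(t)$ be the elementary tuple with vector $h'\oplus th''$ and the same position and sign as $H'$. The segment from $Y$ to $Y+H(0)=(Y'+H')\oplus Y''$ lies in $\cP_L$. Its endpoint is not in $\cK$, because $\cK$ is closed under direct summands. Since $M$ is invertible there, a whole neighborhood of the endpoint misses $\cK$. Thus, for small $t>0$, the segment from $Y$ to $Y+H(t)$ lies in $\cP_L$ and ends outside $\cK$. By Lemma~\ref{l:separating}, $(Y,h'\oplus th'')$ separates $\cS$. Stop the segment at its first point outside $\cK$ and rescale the vector accordingly.
\end{proof}

\begin{lemma}\label{l:pole}
For each exit segment there are an admissible $L'$ and a column $q$ with entries in $\cR^+$ such that $L'q$ agrees on $\cK$ with a polynomial and $q(X_s)$ is unbounded as $s\uparrow1$.
\end{lemma}

\begin{proof}
Let $X=Y+H$ be the endpoint. By Proposition~\ref{p:separate}\ref{i:exterior} and continuity, there is an admissible $L'$, of size $\nu$ say, such that $L'(X)$ is positive semidefinite and singular. Choose $\xi\ne0$ with $L'(X)\xi=0$.

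We first show that $\xi=q(Y)h$ for a column $q$ with entries in $\cR^+$. Write $M=I-\sum A_jx_j$. From $\det(I-BC)=\det(I-CB)$ we get
\begin{equation}\label{e:det}
 \frac{\det M(Y+sH)}{\det M(Y)}=\det\big(I_\delta-s\sigma\,(I\otimes h^*)M(Y)^{-1}(I\otimes h)A_i\big).
\end{equation}
Put $W=\cR(Y)h$. Fix $j$, and let $b\perp W$ be so small that $Y^{j,b}\in\cK$. By Lemma~\ref{l:resolvent}, the right side of \eqref{e:det} is unchanged when $(Y,h)$ is replaced by $(Y^{j,b},h\oplus0)$. Hence $M$ is invertible at $(X_s)^{j,b}=Y^{j,b}+s(H\oplus0)$ for $0\le s<1$. This path starts in $\cK$, so it stays in $\cK$. Letting $s\uparrow1$ gives $L'(X^{j,b})\succeq0$. By Lemma~\ref{l:border}, $b^*\partial_jL'(X)\xi=0$. It follows that $\partial_jL'(X)\xi\in\C^\nu\otimes W$. The $j$th entry of $X$ maps $W$ into $Y_jW+\C h$. Therefore
\[
 \xi=-\sum_j(X)_j\,\partial_jL'(X)\xi\in\C^\nu\otimes\cR^+(Y)h,
\]
as claimed.

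Next, for a word $w$, telescoping gives
\[
 w(X)-w(X_s)=(1-s)\sigma\sum_{w=ux_iu'}u(X_s)\,hh^*\,u'(X).
\]
Define a $\C^\nu$-valued polynomial of degree less than $m$, independent of $s$, by
\[
 \pi=-\sigma\sum_{u,u'}\Big[\big(L'_{ux_iu'}\otimes h^*u'(X)\big)\xi\Big]\,u.
\]
Since $L'(X)\xi=0$, we obtain
\begin{equation}\label{e:tele}
 L'(X_s)\xi=(1-s)\,\pi(X_s)h,\qquad 0\le s\le1.
\end{equation}
At $s=0$ this says $(L'q-\pi)(Y)h=0$. The entries of $L'q-\pi$ lie in $\cS$, which $(Y,h)$ separates. So $L'q=\pi$ on $\cK$. Using \eqref{e:tele} again, for $s<1$,
\[
 q(X_s)h=L'(X_s)^{-1}\pi(X_s)h=\frac{\xi}{1-s}.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{t:sets}}

\begin{proof}[Proof of Proposition~\ref{p:sets}]
Consider all pairs $(L',q)$ in which $L'$ is admissible, $q$ is a column with entries in $\cR^+$, and $L'q$ agrees on $\cK$ with a polynomial. One such pair is $(1,1)$. Let $\cE\subseteq\cR^+$ be the span of the entries of all the columns $q$ that occur, and put $N=\dim\cR^+$. At most $N$ pairs $(L_k,q_k)$, with $q_k\neq0$, are needed to span $\cE$.

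We may assume each $L_k$ has size at most $N$. Indeed, expand $q_k$ in a basis of $\cR^+$, and let $U$ be an isometry onto the span of the coefficient vectors. Then $q_k=UU^*q_k$, so $(U^*L_kU,U^*q_k)$ is again such a pair, and the entries of $U^*q_k$ and of $q_k$ have the same span.

Let $L=\bigoplus L_k$. This is an admissible pencil of size at most $N^2$. On $\cK$ we have $q_k=L_k^{-1}\pi_k$ for polynomials $\pi_k$. Hence every element of $\cE$ is bounded on the intersection of $\cK[n]$ with any compact subset of $\cP_L[n]$. By Lemma~\ref{l:pole}, $\cP_L$ contains no exit segment. Lemma~\ref{l:exit} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:sets}]
There is a monic linear pencil $M$ with $\det M(X)=\det\big((p(0)^{-1}p)(X)\big)$ for all $X$. This is the standard linearization: start from $p(0)^{-1}p$ and repeatedly replace $F+uv$, where $u(0)=0$ and $v(0)=0$, by $\left(\begin{smallmatrix}F&u\\-v&I\end{smallmatrix}\right)$. The set $\cP_p[n]$ is open and closed in $\{\det p\ne0\}$. So both $\cP_p[n]$ and $\cP^0_p[n]$ are unions of components of $\{\det M\neq0\}$, and Proposition~\ref{p:sets} applies. Comparing the components of $0$ gives $\cP_p^0=\cP_L^0$.
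\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:exact}]
Suppose $\cK$ is $xy$-convex. Take $L$ from Theorem~\ref{t:sets} and put $\widetilde L=L(x,y)\oplus L(x,0)$. By hypothesis, $\cK\subseteq\cP_{\widetilde L}$. Let $(X,Y)\in\cP_{\widetilde L}$. As $L$ is affine in each class of variables, the segments from $(X,Y)$ to $(X,0)$ and from $(X,0)$ to $(0,0)$ lie in $\cP_L$. Thus $(X,Y)\in\cP^0_L\subseteq\cK$. The converse holds because the set $\cP_L$ is $xy$-convex for every hermitian $xy$-pencil $L$.
\end{proof}

\section{An $xy$-convex set with no exact BMI representation}\label{s:example}

Theorem~\ref{t:example} is proved in this section. The first class of variables is now $(x,z,a)$ and the second is $(y,b)$, each letter denoting a single variable. The example is pinched along $a=b=0$. The obstruction comes from comparing leading terms on the two sides of the pinch, in the spirit of the fan criteria for basic semialgebraic sets \cite{ABR}.

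\subsection{Two lemmas}
Let $\cV$ be the real span of the functions $1,x,z,y,xy,zy$ on $\R^3$. For $\epsilon\ge0$, put
\begin{align*}
 \Omega^+_\epsilon&=\{(x,y,z)\in(-2,2)^3: xy>z,\ z>\epsilon,\ x>0\},\\
 \Omega^-_\epsilon&=\{(x,y,z)\in(-2,2)^3: xy>z,\ z<-\epsilon\}.
\end{align*}

\begin{lemma}\label{l:scalar}
There exist $0<\epsilon<z_*<1$ with the following property. If $\ell\in\cV$ and $\sigma=\pm1$ satisfy
\[
 \ell\ge0\text{ on }\Omega_\epsilon^+,\qquad \sigma\ell\ge0\text{ on }\Omega_\epsilon^-,\qquad \ell(-1,-1,z_*)\le0,
\]
then $\ell=0$.
\end{lemma}

\begin{proof}
Suppose first that $\ell\ne0$ satisfies the first two conditions with $\epsilon=0$.

If $\sigma=-1$, then $\ell$ vanishes on the square $z=0$, $0<x,y<2$, which lies in the closures of both sets. Hence $\ell=z\,k(y)$ with $k$ affine and nonzero. Since $(0,y,-1)\in\Omega_0^-$ for $|y|<2$, we have $k\ge0$ on $(-2,2)$. So $k(-1)>0$, and $\ell(-1,-1,z)>0$ for every $z>0$.

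If $\sigma=1$, then $\ell(x,y,0)\ge0$ near $(-1,-1)$. Suppose $\ell(-1,-1,0)=0$. A function that is affine in each of $x$ and $y$ and has a local minimum is constant, so again $\ell=z\,k(y)$. Now $k\le0$ on $(-2,2)$ and $k\ge0$ on $(0,2)$, forcing $\ell=0$. Thus $\ell(-1,-1,0)>0$. By compactness of the unit sphere of $\cV$, there is a $z_*\in(0,1)$ such that $\ell(-1,-1,z_*)>0$ for all such $\ell$.

So the stated property holds for this $z_*$ and $\epsilon=0$. If it failed along a sequence $\epsilon\downarrow0$, then a limit of normalized counterexamples with a common $\sigma$ would violate it for $\epsilon=0$, because $\Omega^\pm_0=\bigcup_{\epsilon>0}\Omega_\epsilon^\pm$.
\end{proof}

The second lemma is a routine Schur multiplier estimate. Let $\phi$ be a real smooth function on $\R$ with compact support in $(0,\infty)$ and $\int_0^\infty\phi(\tau)^2\,d\tau/\tau=1$. For an invertible hermitian matrix $B$, define
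\[
 \Phi(T)=\int_{\R}\phi(\tau B)\,T\,\phi(\tau B)\,\frac{d\tau}{|\tau|}.
\]

\begin{lemma}\label{l:localize}
There is a constant $c_\phi$, depending only on $\phi$, such that $\|T-\Phi(T)\|\le c_\phi\|BTB^{-1}-T\|$ for all hermitian $T$. Moreover, $\Phi(T)$ commutes with $J=\operatorname{sgn}B$.
\end{lemma}

\begin{proof}
Take $B$ diagonal, with entries $\lambda_i$. Then $\Phi(T)_{ij}=\psi(\lambda_i/\lambda_j)T_{ij}$, where $\psi(t)=\int_0^\infty\phi(\tau t)\phi(\tau)\,d\tau/\tau$. The function $\psi$ is smooth with compact support in $(0,\infty)$, which gives the last assertion. Also $\psi(1)=1$ and $\psi(1/t)=\psi(t)$, so $\psi'(1)=0$. Hence
\[
 \alpha(t)=\frac{1-\psi(t)}{2-t-t^{-1}}
\]
is smooth on $\R\setminus\{0\}$, and $u\mapsto\alpha(\pm e^u)$ are Schwartz functions. By Fourier inversion there are $\alpha_0,\alpha_1\in L^1(\R)$ with
\[
 \alpha(t)=\int_\R\big(\alpha_0(s)+\alpha_1(s)\operatorname{sgn}t\big)|t|^{is}\,ds.
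\]
Put $S=2T-BTB^{-1}-B^{-1}TB$. Comparing entries,
\[
 T-\Phi(T)=\int_\R|B|^{is}\big(\alpha_0(s)S+\alpha_1(s)JSJ\big)|B|^{-is}\,ds.
\]
Finally, $\|S\|\le2\|BTB^{-1}-T\|$ because $T$ is hermitian.
\end{proof}

\subsection{The construction}
Fix $\epsilon$ and $z_*$ from Lemma~\ref{l:scalar} and put $\beta=\epsilon/4$. By the Weierstrass theorem, choose a real polynomial $\theta$ with
\[
 |\theta|\le\beta/2\ \text{ on }[\epsilon,2],\qquad \theta\ge3\ \text{ on }[-2,-\epsilon].
\]
Choose $\phi$ as above, supported where $5(1-\tau)^2\le\beta/2$, and put $c=2c_\phi$. The parameter $0<\kappa\le1/12$ will be taken small in terms of these data only.

Write $\re T=(T+T^*)/2$ and $[B,T]=BT-TB$. Consider the conditions
\begin{gather}
 \|X\|,\|Z\|,\|A\|,\|Y\|,\|B\|<2,\qquad \re(XY)\succ Z,\label{e:Q1}\\
 \re\big(B(Z-\epsilon)\big)\succ0,\qquad \re\big(B(Z+\epsilon)\big)\succ0,\label{e:Q2}\\
 \kappa^2\re(AB)\succ(A-B)^2+[B,X]^*[B,X]+[B,Z]^*[B,Z].\label{e:Q3}
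\end{gather}
Each is a BMI, the last by a Schur complement. So together they define $\cP_Q$ for a hermitian $xy$-pencil $Q$. For $\tau>0$, define the hermitian $xy$-pencil
\[
 L_\tau=x+4\re\big((1-\tau a)(1-\tau b)\big).
\]
By \eqref{e:Q3}, $B$ is invertible at every point of $\cP_Q$. Let $E_\pm$ be its spectral projections for the positive and negative half-lines, and let $T_\pm$ be the compression of a matrix $T$ to $\ran E_\pm$.

\begin{proposition}\label{p:cut}
If $\kappa$ is small enough, then the following are equivalent at every point of $\cP_Q$, of every size.
\begin{enumerate}[(i)]
\item\label{i:good} $X_+\succ0$ (a vacuous condition if $E_+=0$).
\item\label{i:poly} $X+\theta(Z)\succ0$.
\item\label{i:pencils} $L_\tau(X,A,B)\succ0$ for all $\tau>0$.
\end{enumerate}
\end{proposition}

\begin{proof}
For $v\ne0$, put $t=\|(A-B)v\|/\|Bv\|$. Then \eqref{e:Q3} gives
\[
 \|(A-B)v\|^2+\|[B,X]v\|^2+\|[B,Z]v\|^2<\kappa^2(1+t)\|Bv\|^2.
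\]
In particular $t^2<1+t$, so $t<2$. Therefore
\begin{equation}\label{e:small}
 \|(A-B)B^{-1}\|,\ \|BXB^{-1}-X\|,\ \|BZB^{-1}-Z\|\le2\kappa.
\end{equation}
For $T=X$ and $T=Z$, Lemma~\ref{l:localize} gives $\|T-\Phi(T)\|\le c\kappa$. Since $E_+\Phi(T)E_-=0$, it also gives
\begin{equation}\label{e:block}
 \|T-T_+\oplus T_-\|=\|E_+TE_-\|\le c\kappa.
\end{equation}

Compress \eqref{e:Q2} to $\ran E_\pm$ and test on eigenvectors of $Z_\pm$. The result is $Z_+\succ\epsilon$ and $Z_-\prec-\epsilon$. If $v\in\ran E_+$ is a unit eigenvector of $X_+$ with eigenvalue $\mu$, then \eqref{e:Q1} and \eqref{e:block} give
\[
 \epsilon<\langle Zv,v\rangle<\|Yv\|\,\|Xv\|\le2(|\mu|+c\kappa).
\]
So $|\mu|\ge\beta$ when $\kappa$ is small. Thus $X_+\succeq\beta$ if \ref{i:good} holds, and $X_+$ has an eigenvalue at most $-\beta$ if it fails.

By \eqref{e:block}, $X+\theta(Z)$ differs in norm from
\[
 \big(X_++\theta(Z_+)\big)\oplus\big(X_-+\theta(Z_-)\big)
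\]
by at most $c'\kappa$, where $c'$ depends only on $c$ and $\theta$. The second summand is $\succeq1$. The first is $\succeq\beta/2$ if \ref{i:good} holds, and has an eigenvalue at most $-\beta/2$ otherwise. So \ref{i:good} and \ref{i:poly} are equivalent once $c'\kappa<\beta/2$.

To treat \ref{i:pencils}, let $v$ be a unit vector and put $\rho=\|(1-\tau B)v\|$. By \eqref{e:small}, $\|\tau(A-B)v\|\le2\kappa(1+\rho)$. Hence
\[
 \big|\re\langle(1-\tau B)v,(1-\tau A)v\rangle-\rho^2\big|\le2\kappa(1+\rho)\rho\le\kappa+3\kappa\rho^2.
\]
Since $\kappa\le1/12$, it follows that
\begin{equation}\label{e:sandwich}
 X+3(1-\tau B)^2-4\kappa\preceq L_\tau(X,A,B)\preceq X+5(1-\tau B)^2+4\kappa.
\end{equation}
Assume $(c+4)\kappa<\beta/2$. If \ref{i:good} holds, then \eqref{e:block}, \eqref{e:sandwich} and $(1-\tau B)^2\succeq E_-$ give
\[
 L_\tau(X,A,B)\succeq\big(X_+\oplus(X_-+3)\big)-(c+4)\kappa\succeq\beta/2.
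\]
If \ref{i:good} fails, choose a unit vector $v\in\ran E_+$ with $\langle Xv,v\rangle\le-\beta$, and put $v_\tau=\phi(\tau B)v$. Then $v_\tau=0$ for $\tau<0$, and $\int_0^\infty\|v_\tau\|^2d\tau/\tau=1$. The choice of the support of $\phi$ gives $5\|(1-\tau B)v_\tau\|^2\le\frac\beta2\|v_\tau\|^2$. By \eqref{e:sandwich},
\begin{align*}
 \int_0^\infty\langle L_\tau(X,A,B)v_\tau,v_\tau\rangle\frac{d\tau}\tau
 &\le\langle\Phi(X)v,v\rangle+\frac\beta2+4\kappa\\
 &\le-\frac\beta2+(c+4)\kappa<0.
\end{align*}
So \ref{i:pencils} fails.
\end{proof}

\subsection{Proof of Theorem~\ref{t:example}}
\begin{proof}[Proof of Theorem~\ref{t:example}]
Fix $\kappa$ as in Proposition~\ref{p:cut} and let $p=Q\oplus(x+\theta(z))$. Then
\[
 \cP_p=\cP_Q\cap\bigcap_{\tau>0}\cP_{L_\tau}.
\]
This set is bounded by \eqref{e:Q1}, and it is $xy$-convex because it is an intersection of $xy$-convex sets.

For $s\in\R$ and $q=(x,y,z)\in\R^3$, let $[s,q]$ denote the scalar point with $a=b=s$ and remaining coordinates $q$. Put $q_*=(-1,-1,z_*)$. By \eqref{e:Q1}--\eqref{e:Q3} and Proposition~\ref{p:cut}, for $0<s<2$,
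\begin{equation}\label{e:points}
 [s,\Omega^+_\epsilon]\subseteq\cP_p,\qquad [-s,\Omega^-_\epsilon]\subseteq\cP_p,\qquad [s,q_*]\notin\cP_p.
\end{equation}

Suppose $\cP_L[1]=\cP_p[1]$ for a hermitian $xy$-pencil $L$. The hermitian matrix $L([s,q_*])$ is a polynomial in $s$. By Rellich's theorem \cite[Chapter~II, \S6]{Ka}, near $s=0$ it has an orthonormal basis of eigenvectors depending real analytically on $s$. By \eqref{e:points}, one of these eigenvectors, $\xi(s)$, has a nonpositive eigenvalue along a sequence $s\downarrow0$. Expand
\[
 \langle L([s,q])\xi(s),\xi(s)\rangle=\sum_{k\ge0}s^k\ell_k(q).
\]
Since $L$ is an $xy$-pencil, each $\ell_k$ lies in $\cV$. By \eqref{e:points} they are not all zero. Let $\ell_k$ be the first nonzero one. Dividing by $|s|^k$ and letting $s\to0$ from either side, we obtain
\[
 \ell_k\ge0\text{ on }\Omega_\epsilon^+,\qquad(-1)^k\ell_k\ge0\text{ on }\Omega^-_\epsilon,\qquad\ell_k(q_*)\le0.
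\]
This contradicts Lemma~\ref{l:scalar}.

Finally, translate a point of $\cP_p[1]$ to the origin. Translation preserves the class of $xy$-pencils, so the properties just proved persist, and now $p(0)\succ0$.
\end{proof}

\end{document}
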